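\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\lrar}{\longrightarrow}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Ext}{\textup{Ext}}
\newcommand{\thick}{\textup{thick}}
\newcommand{\ann}{\textup{ann}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Freyd's generating hypothesis for the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the mod $p$ Steenrod algebra. The generating hypothesis for $A$ asserts
that the cohomology functor $\Ext_A(\mathbb{F}_p,-)$, which gives the $E_2$-term of the Adams
spectral sequence, is faithful on the bounded derived category of finite
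$A$-modules. We show that this is false at every prime. We then show that at the
prime $2$ it is true in filtration zero: a map that is trivial in cohomology is trivial
on the homology of the underlying complexes. In particular, cohomology is faithful on
finite modules. It follows that a finite module with finitely generated
cohomology is trivial, and that no non-zero proper homogeneous ideal in the cohomology of $A$ is
finitely presented.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Freyd's generating hypothesis (GH) predicts that a map of finite spectra is null as soon as
it is zero on stable homotopy groups \cite{Freyd}. It remains open; see
\cite{Devinatz,Hovey} for partial results and consequences. In the hope of understanding it, several authors have
asked the same question in other triangulated categories. For a finite group $G$, the
question is whether Tate cohomology is faithful on the thick subcategory generated by the trivial module.
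Chebolu, Christensen and Min\'a\v{c} \cite{CCM} proved, for groups with periodic
cohomology, that this happens exactly when the Sylow $p$-subgroup is $C_2$ or $C_3$. The
case of $p$-groups is in \cite{BCCM} and the general case in \cite{CarCheMin}. The GH also fails
$K(n)$-locally \cite{Barthel}. Very recently it has been disproved for
$BP_*BP$-comodules and complex motivic spectra by Ma and Xu \cite{MX}, and for $G$-spectra
by Ma, Shi, Xu and Zhang \cite{MSXZ}.

In this paper we treat the Steenrod algebra $A$. Like a group algebra, it is a cocommutative Hopf
algebra, and the Adams spectral sequence ties its cohomology directly to Freyd's question.
Put $k=\mathbb{F}_p$. Let $\thick_A(k)$ be the bounded derived category of finite graded
$A$-modules, which we regard as comodules over the dual algebra $A_*$. It is generated as a
thick subcategory by the suspensions of $k$, and it is the category of finite objects in the
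stable homotopy theory over $A$ of \cite{Pal01}. Write $\Sigma$ for the internal
suspension and $[1]$ for the shift of complexes, and set
\[
 H^{s,u}(A,X)=\Hom(\Sigma^uk,X[s]),\qquad R=H^*(A,k).
\]
If $X$ is the mod $p$ homology of a finite spectrum, then $H^*(A,X)$ is the $E_2$-term of its Adams
spectral sequence. A map is a \emph{ghost} if it induces zero on $H^*(A,-)$, and the GH for
$A$ says that every ghost in $\thick_A(k)$ is zero. We write $\cH(X)$ for the homology of the complex
$X$, viewed as a bigraded vector space. Thus $\cH(M)=M$ for a module $M$.
Our main result is the following.

\begin{thm}\label{main}
Let $A$ be the mod $p$ Steenrod algebra.
\begin{enumerate}
\item The GH for $A$ fails at every prime. There are a two-dimensional module $M$ and
a non-zero ghost $g\colon\Sigma M\to M[3]$. In fact $g$ vanishes on all maps from
shifts and suspensions of the homology of any finite spectrum.
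\item Let $p=2$. If $f$ is a ghost in $\thick_A(k)$, then $\cH(f)=0$. In particular,
$H^*(A,-)$ is faithful on the category of finite $A$-modules.
\end{enumerate}
\end{thm}

The second part is the harder one, and it sets $A$ apart from the other algebraic
settings. For finite $p$-groups \cite{BCCM} and for $BP_*BP$ \cite{MX}, there are non-zero homomorphisms of
modules or comodules that are ghosts. The same is true for each of the finite subalgebras
$A(n)$ whose union is $A$. Part (2) says that no such ghost exists over $A$ itself. For
topologists, it says that a map of finite spectra that is non-zero in mod $2$ homology is
non-zero on the Adams $E_2$-term.

We deduce part (2) from a localisation theorem. It shows that after one class is inverted,
the cohomology of a module is freely generated by its underlying vector space.

\begin{thm}\label{local}
Let $p=2$. For each $n\geq2$ there is a homogeneous non-nilpotent class $\varphi_n\in R$ with the
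following property. Let $X$ be a bounded complex of finite modules, each of which is concentrated in
an interval of degrees of length less than $2^n-1$. Then there is an isomorphism of bigraded
$R[\varphi_n^{-1}]$-modules
\[
 H^*(A,X)[\varphi_n^{-1}]\;\cong\;R[\varphi_n^{-1}]\otimes_k\cH(X),
\]
natural for chain maps between such complexes.
\end{thm}

Although the GH fails for $A$, this is enough to establish algebraic forms of several of its
predictions for the sphere (compare \cite{Freyd,Hovey}).

\begin{cor}\label{cons}
Let $p=2$.
\begin{enumerate}
\item For $X$ in $\thick_A(k)$, the following are equivalent: $H^*(A,X)$ is finitely generated
over $R$; it has finite projective dimension over $R$; the object $X$ is a direct sum of shifts and
suspensions of $k$.
\item Every finitely generated proper homogeneous ideal of $R$ is annihilated by a
non-nilpotent class. No non-zero proper homogeneous ideal of $R$ is finitely presented.
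\item The $R$-module $H^*(A,M)$ determines the dimension of a finite module $M$ in each degree.
\end{enumerate}
\end{cor}

The closest earlier work is Palmieri's Quillen stratification theorem \cite{Pal99}, which
describes $R$ modulo nilpotent elements and supplies the classes $\varphi_n$. The classes that obstruct
Theorem~\ref{local} become nilpotent when $\varphi_n$ is inverted, so they are invisible to that theorem, and our task is to
prove that they become zero. As in Quillen's work on finite groups \cite{Quillen}, the reason is that
a Weyl group acts freely at a generic point. Here that group has positive dimension and the
cohomology rings are not noetherian, so the convergence of the localised spectral
sequences is a real issue. We settle it by combining a Steenrod operation with a count of degrees. The count is
modelled on the vanishing plane arguments of \cite{Pal99}.

The ghost in Theorem~\ref{main}(1) runs from the top cell of $M$ to the bottom cell, as does the
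smallest example in \cite{MX}. The examples of \cite{MX} come from formal groups and
from a Bockstein, whereas ours comes from the Hopf invariant one differential.

We do not settle Freyd's conjecture. The module $M$ is not the homology of a spectrum, and
the classes that detect maps in part (2) need not survive the Adams spectral sequence.
We also leave open whether part (2) holds at odd primes.

The paper is organised as follows. Section~\ref{sec:prelim} collects the known results that we use, and
derives Theorem~\ref{main}(2) and Corollary~\ref{cons} from Theorem~\ref{local}.
Section~\ref{sec:examples} gives some examples and is not needed for the proofs.
Theorem~\ref{local} is proved in Section~\ref{sec:holds}, and Theorem~\ref{main}(1) in
Section~\ref{sec:fails}.

All modules and classes are graded, and unmarked tensor products are over $k$. We take $p=2$ in
Sections~\ref{sec:prelim}--\ref{sec:holds}. A subscript $\varphi$ denotes localisation at
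$\varphi$. An element is \emph{$\varphi$-torsion} if some power of $\varphi$ annihilates it.

\section{Some results on the cohomology of the Steenrod algebra}\label{sec:prelim}

\subsection{The Steenrod group}\label{ss:group}

Recall that $A_*=k[\xi_1,\xi_2,\dots]$ with $|\xi_i|=2^i-1$. Let $U$ be the affine group scheme
whose points in a commutative $k$-algebra $S$ are the series
\[
 1+a_1F+a_2F^2+\cdots\qquad(a_i\in S),
\]
multiplied by the rule $Fa=a^2F$. Identify $\xi_i$ with the coefficient of $F^i$. By Milnor's
formula for the coproduct, left $A_*$-comodules are the same as graded $U$-modules, and $H^*(A,X)=H^*(U,X)$.
Graded closed subgroups of $U$ correspond to sub-Hopf algebras of $A$. The cohomology of such a
subgroup is computed by the cobar complex. It is defined for all bounded below complexes of
possibly infinite modules, and it commutes with unions of complexes that have a common lower bound. We write
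$H^*(G)$ for $H^*(G,k)$.

Define normal subgroups $L_n\subseteq K_n$ of $U$ by
\[
 K_n=\{\xi_1=\dots=\xi_{n-1}=0\},\qquad
 L_n=K_n\cap\{\xi_v^{2^n}=0\text{ for all }v\}.
\]
Then $K_1=U$, and $\xi_n$ identifies $K_n/K_{n+1}$ with the additive group $\Ga$. More generally,
$\xi_v$ is a homomorphism $K_n\to\Ga$ for $n\leq v<2n$. It therefore gives classes
\[
 h_{v,i}=[\xi_v^{2^i}]\in H^1(K_n)\qquad(n\leq v<2n,\ i\geq0).
\]
On $L_n$ every $\xi_v$ is a homomorphism, and $H^*(L_n)$ is the polynomial ring on the $h_{v,i}$
with $v\geq n$ and $i<n$.

Fix $n\geq 2$, and put
\[
 c_i=h_{n,i}\in H^1(K_n),\qquad c=c_0c_1\cdots c_{n-1}.
\]
The function $\xi_n$ on $K_n$ is invariant under conjugation by $U$, so the $c_i$ are
$U$-invariant. On $K_n$ the reduced coproduct of $\xi_{2n}$ is the single term
$\xi_n\otimes\xi_n^{2^n}$. Taking $2^i$-th powers gives
\begin{equation}\label{eq:rel}
 c_i\,c_{n+i}=0\qquad(i\geq0).
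\end{equation}

\subsection{Quillen stratification}

A sub-Hopf algebra of $A$ is \emph{elementary} if it is commutative and each element of its augmentation
ideal has square zero. The maximal ones correspond to the groups $L_m$, $m\geq1$, and each elementary
subalgebra lies in one of these \cite{Lin,Pal99}. We use the following theorem, which is
also restated in \cite[Thm.~1.3]{Pal26}.

\begin{thm}[Palmieri \cite{Pal99}]\label{palmieri}
\leavevmode
\begin{enumerate}
\item Let $C$ be a sub-Hopf algebra of $A$. A class in $H^*(C)$ that restricts to zero on every elementary
sub-Hopf algebra of $C$ is nilpotent.
\item Let $y_m\in H^*(L_m)$, $m\geq1$, be $U$-invariant classes of the same bidegree that agree
on the intersections of the $L_m$. Then for some $e$ there is a class in $H^*(U)$ whose restriction to
$L_m$ is $y_m^{2^e}$ for every $m$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{phi}
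There is a non-nilpotent class $\varphi=\varphi_n\in R$ such that
\begin{enumerate}
\item the restriction of $\varphi$ to $K_n$ is a positive power of $c$;
\item $\varphi\, h_{j,i}$ is nilpotent in $H^*(K_j)$ for $1\leq j<n$ and $i\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m\neq n$, then $\xi_n^{2^{n-1}}$ vanishes on $L_m$, so $c$ restricts to zero on
$K_n\cap L_m$. Apply Theorem~\ref{palmieri}(2) with $y_n=c$ and $y_m=0$ for $m\neq n$. This gives a
class $\varphi$ that restricts to $c^{2^e}$ on $L_n$ and to zero on the other $L_m$. It is not nilpotent,
because $H^*(L_n)$ is a polynomial ring.

The class $\varphi|_{K_n}-c^{2^e}$ vanishes on every elementary subalgebra of $K_n$, so it is nilpotent.
After replacing $\varphi$ by a suitable $2$-power of itself, we have (1). For (2), note that $\xi_j$ vanishes on $L_n$ and $\varphi$
vanishes on every other $L_m$, and apply Theorem~\ref{palmieri}(1).
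\end{proof}

\subsection{The cup-one square}\label{ss:cupone}

The cohomology of each graded subgroup $G$ of $U$ carries Steenrod operations \cite{May}. We need only the cup-one
square
\[
 Q=Sq^{s-1}\colon H^{s,u}(G)\lrar H^{2s-1,2u}(G).
\]
The Cartan formula gives $Q(xy)=x^2Q(y)+Q(x)y^2$, and hence $Q(x^2y)=x^4Q(y)$. If $a\colon G\to\Ga$ is a
homomorphism, then $Q[a]=[a^2]$.

We recall how $Q$ arises in the derived category, suppressing internal degrees. For a complex
$T$, let $D(T)$ be the mapping cone of $1+\sigma$ on $T\otimes T$, where $\sigma$ exchanges the factors. The
functor $D$ preserves quasi-isomorphisms and commutes with inflation, and
$D(k[m])=k[2m]\oplus k[2m+1]$. For $z\colon k[-s]\to k$, the class $Q(z)$ is the composite
\begin{equation}\label{eq:Q}
 k[-2s+1]\lrar D(k[-s])\xrightarrow{D(z)}D(k)\lrar k .
\end{equation}

\subsection{Partial proof of Theorem~\ref{main}}

Here we assume Theorem~\ref{local}.

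\begin{proof}[Proof of Theorem~\ref{main}(2)]
Represent $f\colon X\to Y$ by chain maps $X\leftarrow X'\to Y$ of bounded complexes of finite
modules, the first being a quasi-isomorphism. For all large $n$, Theorem~\ref{local} applies to these
three complexes. It identifies the localisation of $H^*(A,f)$ with
\begin{equation}\label{eq:map}
 1\otimes\cH(f)\colon R_{\varphi_n}\otimes\cH(X)\lrar R_{\varphi_n}\otimes\cH(Y).
\end{equation}
Since $R_{\varphi_n}\neq0$, this map is zero only if $\cH(f)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cons}]
A class $x\in R$ of positive cohomological degree is a map $\Sigma^uk\to k[s]$ with $\cH(x)=0$. By
\eqref{eq:map}, it is $\varphi_n$-torsion for all large $n$. This proves the first assertion of (2).

For (1), a finite sum of shifts and suspensions of $k$ has finitely generated free cohomology.
Conversely, suppose that $H^*(A,X)$ is finitely generated. As in \cite[Prop.~2.1]{CCM}, form a triangle
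\[
 P\lrar X\stackrel{f}{\lrar}Y,
\]
where $P$ is such a finite sum and $P\to X$ is surjective in cohomology. Then $f$ is a ghost, so
$\cH(f)=0$ and $\cH(P)\to\cH(X)$ is surjective. Choose copies of $k$ in $P$ whose images form a basis of
$\cH(X)$. Their sum maps to $X$ by a quasi-isomorphism.

Next suppose that $H^*(A,X)$ has finite projective dimension. The ring $R$ is connected in the total grading $s+u$,
and the module is bounded below, so it has a minimal free resolution, which is finite. If this
resolution had positive length, its last differential would be injective. However, that differential sends a basis element to
a finite combination of basis elements with coefficients of positive degree, and these coefficients have a common non-zero annihilator.
So $H^*(A,X)$ is free. Its rank is finite by Theorem~\ref{local}, and the previous case applies.

To finish (2), let $I$ be a finitely presented proper homogeneous ideal. A finite set of generators gives a
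triangle $P\to k\to X$, in which the first map is zero on $\cH$. The module $H^*(A,X)$ is an extension of the module of
relations of $I$ by $R/I$, so it is finitely generated. By (1), $X$ is a sum of shifts and suspensions of
$k$. The map $k\to X$ is non-zero on $\cH$, so one of its components is an isomorphism and it is a split
monomorphism. Thus $P\to k$ is zero and $I=0$.

For (3), suppose that $H^*(A,M)\cong H^*(A,N)$, and take $n$ large. Restricting to $L_n$ and setting
$h_{v,i}=0$ for $v>n$ gives a graded ring homomorphism
\[
 R_{\varphi_n}\lrar\Lambda=k[c_0^{\pm1},\dots,c_{n-1}^{\pm1}].
\]
Hence $\Lambda\otimes M\cong\Lambda\otimes N$ as bigraded $\Lambda$-modules. The ring $\Lambda$ lies in internal
degrees divisible by $2^n-1$. Comparing ranks in each residue class modulo $2^n-1$ shows that $M$
and $N$ have the same dimension in each degree.
\end{proof}

\section{Examples}\label{sec:examples}

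\subsection{Infinite modules and finite subalgebras}

Theorem~\ref{main}(2) needs the modules to be finite. The injective comodule $A_*$ has cohomology $k$,
concentrated in bidegree $(0,0)$. So each of its many endomorphisms of non-zero degree is a ghost.

It also needs the algebra to be infinite. The Milnor primitive $Q_n$ is central in $A(n)$. It
therefore acts naturally on all complexes of $A(n)$-modules, and it acts as zero on $k$. By naturality it
induces zero in cohomology, although it is non-zero on the module $A(n)$. This is the argument used for central
group elements in \cite{BCCM}.

\subsection{Modules with two cells}

Let $0\neq x\in R^{1,m}$ classify the extension
\[
 0\lrar k\stackrel{i}{\lrar}M\stackrel{q}{\lrar}\Sigma^mk\lrar0 .
\]
In cohomology, the image of $q$ is $\ann(x)$ and the kernel of $i$ is $xR$. So for $z\in R$, the composite
$i\circ z\circ q$ is a ghost if and only if
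\[
 z\cdot\ann(x)\subseteq xR .
\]
Both halves of Theorem~\ref{main} can be seen in this condition. For $z=1$ the composite is a module
homomorphism, and the condition fails: a high power of $\varphi_n$ annihilates $x$ when $n$ is large, and
it is not a multiple of $x$ because it is not $\varphi_n$-torsion. On the other hand, the
condition holds whenever $z$ is the value on $x$ of a derivation of $R$.

\section{Maps for which the GH holds}\label{sec:holds}

In this section we prove Theorem~\ref{local}. Fix $n\geq2$ and let $\varphi=\varphi_n$ be as in Lemma~\ref{phi}. We
compare the cohomology of $U=K_1$ with that of $K_n$ by passing through the groups $K_j$ one at a time.

\subsection{Extensions by the additive group}

Fix $j$ with $1\leq j<n$, and write
\[
 G=K_j,\qquad N=K_{j+1},\qquad a=\xi_j,\qquad h_i=[a^{2^i}]\in H^1(G).
\]
We regard modules for $G/N=\Ga$ as $G$-modules. Throughout, $X$ is a bounded below complex of $G$-modules, not necessarily
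finite.

Let $V_i\subseteq k[a]$ be the submodule spanned by $1$ and $a^{2^i}$. It is an extension with
class $h_i$. Splicing suspensions of this extension gives a resolution of $k$,
\[
 J_i=V_i\otimes k[\eta_i],\qquad d(a^{2^i}\eta_i^m)=\eta_i^{m+1},\qquad d(\eta_i^m)=0,
\]
where $\eta_i$ is a variable of cohomological degree $1$ and internal degree $2^i|a|$. Infinite tensor products
will be formed along the elements $1$. Multiplication is an isomorphism of modules $\bigotimes_iV_i\cong k[a]$.
Hence
\[
 J=\bigotimes_{i\geq0}J_i=k[a]\otimes k[\eta_0,\eta_1,\dots]
\]
is an injective resolution of $k$ over $\Ga$. Let $J^{\geq s}$ be the subcomplex of terms of cohomological degree at least $s$, and
let $F^s\subseteq H^*(G,X)$ be the image of $H^*(G,J^{\geq s}\otimes X)$. Since
$H^*(G,k[a]\otimes X)=H^*(N,X)$, this is the filtration of the Lyndon--Hochschild--Serre spectral
sequence. In particular, $F^1$ is the kernel of restriction to $N$, and $F^s/F^{s+1}$ is a subquotient of the
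$H^*(G)$-module
\[
 E_2^s=H^s(\Ga,H^*(N,X)).
\]

\begin{lemma}\label{filt}
For $X=k$ we have $Q(F^s)\subseteq F^{2s-1}$.
\end{lemma}

\begin{proof}
A class $z\in F^s$ factors through $J^{\geq s}\to J\simeq k$. By \eqref{eq:Q}, the class $Q(z)$ factors through the
map $D(J^{\geq s})\to D(k)\to k$, which is inflated from the derived category of $\Ga$. There it is represented
by a chain map to the injective resolution $J$. Its source is concentrated in degrees at least $2s-1$, so
this chain map lands in $J^{\geq2s-1}$.
\end{proof}

For a sequence $\be=(e_0,e_1,\dots)$ with $1\leq e_i\leq\infty$, consider the quotient complex
\[
 J(\be)=\bigotimes_{i\geq0}J_i/\eta_i^{e_i}J_i
\]
of $J$, where $\eta_i^\infty$ means $0$.

\begin{lemma}\label{koszul}
Suppose that $h_i^{e_i}$ is $\varphi$-torsion whenever $e_i$ is finite. Then the kernel of
$H^*(G,X)\to H^*(G,J(\be)\otimes X)$ consists of $\varphi$-torsion elements.
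\end{lemma}

\begin{proof}
For finite $e$, the subcomplex $\eta_i^eJ_i$ is a resolution of a shifted suspension of $k$, and its inclusion in
$J_i$ represents $h_i^e$. So for any $Y$ the kernel of
\[
 H^*(G,Y)\lrar H^*(G,(J_i/\eta_i^eJ_i)\otimes Y)
\]
is $h_i^eH^*(G,Y)$. The lemma follows for finite tensor products by induction, and for $J(\be)$ by passing to the union.
\end{proof}

We can now prove the descent result on which everything depends.

\begin{prop}\label{descent}
Suppose that $H^*(N)_\varphi$ contains an element $w$ on which the coaction of $\Ga$ is $w\mapsto w+a$.
Then for every $X$, restriction identifies $H^*(G,X)_\varphi$ with the $\Ga$-invariants of $H^*(N,X)_\varphi$, and
\[
 H^*(N,X)_\varphi=\bigoplus_{m\geq0}w^m\,H^*(G,X)_\varphi .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the $E_2$-term.}
The element $w$ defines a map of comodule algebras $k[a]\to H^*(N)_\varphi$. This makes $P=H^*(N,X)_\varphi$ a Hopf
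module over $k[a]$. By the fundamental theorem of Hopf modules \cite[Thm.~4.1.1]{Sweedler}, multiplication is an isomorphism
\begin{equation}\label{eq:hopf}
 k[w]\otimes P^{\Ga}\cong P.
\end{equation}
So $P$ is an injective $\Ga$-module, and $E_2^s$ is $\varphi$-torsion for $s>0$. It follows that
\begin{equation}\label{eq:tors}
 F^1/F^s\text{ is $\varphi$-torsion for every }s\geq1 .
\end{equation}
This does not yet show that $F^1$ is $\varphi$-torsion, since multiplication by powers of $\varphi$ might raise the
filtration of a class indefinitely. The next two steps exclude this.

\smallskip
\emph{Step 2: the class $h_r$ is $\varphi$-torsion for all large $r$.}
Take $X=k$. Since $h_0\in F^1$, by \eqref{eq:tors} there is an even integer $l>0$ with $\varphi^lh_0\in F^2$.
Let $u$ be the internal degree of this class. Applying $Q$ repeatedly and using Lemma~\ref{filt}, we get
\[
 z_r=\varphi^{2^rl}h_r=Q^r(\varphi^lh_0)\in F^{2^r+1}.
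\]
The internal degree of $z_r$ is $2^ru$.

Choose $\rho\geq1$ with $2^\rho\geq2u$. By Lemma~\ref{phi}(2), there is an $e$ such that $h_i^e$ is $\varphi$-torsion for all
$i<\rho$. Neither $\rho$ nor $e$ depends on $r$. Suppose that $2^{r-1}\geq\rho e$. Represent $z_r$ by a cocycle of internal degree $2^ru$
in the cobar complex of $G$ with coefficients in $J^{\geq2^r+1}$. The coordinate ring of $G$ lies in non-negative degrees, so each monomial
$\prod_i\eta_i^{m_i}$ that occurs in this cocycle satisfies
\[
 \sum_im_i>2^r\qquad\text{and}\qquad\sum_i2^im_i\leq2^ru .
\]
The second inequality gives $\sum_{i\geq\rho}m_i\leq2^{r-1}$. The first then gives
$\sum_{i<\rho}m_i>2^{r-1}\geq\rho e$. Hence $m_i\geq e$ for some $i<\rho$.

Therefore the cocycle maps to zero in the cobar complex of $J(\be)$, where $e_i=e$ for $i<\rho$ and $e_i=\infty$
otherwise. By Lemma~\ref{koszul}, $z_r$ is $\varphi$-torsion, and so is $h_r$.

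\smallskip
\emph{Step 3: injectivity.}
By Step 2 and Lemma~\ref{phi}(2), there is a sequence $\be$ of positive integers, almost all equal to $1$, such that
every $h_i^{e_i}$ is $\varphi$-torsion. The complex $J(\be)$ is concentrated in degrees at most $\sum_i(e_i-1)$, which is finite. For $s$
greater than this number, the composite $J^{\geq s}\to J\to J(\be)$ is zero. Lemma~\ref{koszul} then shows that
$F^s\subseteq H^*(G,X)$ is $\varphi$-torsion, for every $X$. By \eqref{eq:tors}, so is $F^1$. Thus
\[
 H^*(G,X)_\varphi\lrar H^*(N,X)_\varphi
\]
is injective for every $X$.

\smallskip
\emph{Step 4: the image.}
Put $O=k[a]$ and $\bar O=O/k$, and consider the maps
\[
 H^*(G,X)_\varphi\lrar H^*(G,O\otimes X)_\varphi\stackrel{\alpha}{\lrar}H^*(G,\bar O\otimes X)_\varphi
 \stackrel{\beta}{\lrar}H^*(G,O\otimes\bar O\otimes X)_\varphi .
\]
The image of the first map is $\ker\alpha$. The map $\beta$ is injective by Step 3, applied to $\bar O\otimes X$. So this image is
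$\ker(\beta\alpha)$. Now $O\to O\otimes\bar O$ is the beginning of an injective resolution of $k$ over $\Ga$, so
$\ker(\beta\alpha)=(E_2^0)_\varphi=P^{\Ga}$. The last assertion of the proposition is \eqref{eq:hopf}.
\end{proof}

\subsection{Equivariant coordinates}

Let $B=H^*(K_n)_\varphi$. By Lemma~\ref{phi}(1), this is the ring obtained by inverting $c_0,\dots,c_{n-1}$, and $U$ acts on it by
conjugation. The next lemma provides the elements that Proposition~\ref{descent} requires.

\begin{lemma}\label{coord}
For $1\leq j<n$ there is a homogeneous element $w_j\in B$ on which the coaction of $K_j$ is $w_j\mapsto w_j+\xi_j$.
In particular, $w_j$ is fixed by $K_{j+1}$.
\end{lemma}

\begin{proof}
Let $\gamma=1+aF^j+\cdots$ be a point of $K_j$. Then $\gamma^{-1}=1+aF^j+\cdots$ as well. Put $q=2^n$. The coefficient
of $F^{n+j}$ in
\[
 \gamma\,\Big(1+\sum_{v\geq n}b_vF^v\Big)\,\gamma^{-1}
\]
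is $b_{n+j}+a\,b_n^{2^j}+a^qb_n$. Since $n+j<2n$, we have classes $x=h_{n+j,0}$ and $y=h_{n+j,n-1}$ in $H^1(K_n)$, and
the formula shows that $\gamma$ acts on them by
\[
 x\mapsto x+a\,c_j+a^qc_0,\qquad
 y\mapsto y+a^{q/2}c_{n+j-1}+a^{q^2/2}c_{n-1}.
\]
In $B$ we have $c_{n+j-1}=0$, by \eqref{eq:rel} and the invertibility of $c_{j-1}$. Define
\[
 y'=(y/c_{n-1})^2,\qquad x'=(x^q+c_0^q\,y')/c_j^q,\qquad w_j=(x+c_0x')/c_j .
\]
These elements are homogeneous. The $c_i$ are invariant and $B$ is commutative of characteristic $2$, so we find in turn that
\[
 y'\mapsto y'+a^{q^2},\qquad x'\mapsto x'+a^q,\qquad w_j\mapsto w_j+a .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{local}}

We claim that restriction identifies $H^*(K_j)_\varphi$ with the ring of invariants $B^{K_j}$, for $1\leq j\leq n$.
This holds for $j=n$, since a group acts trivially on its own cohomology. Suppose that it holds for $j+1$. Then the
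element $w_j$ of Lemma~\ref{coord} lies in $H^*(K_{j+1})_\varphi$. Restriction commutes with conjugation, so $w_j$ satisfies the hypothesis of
Proposition~\ref{descent}. That proposition gives the claim for $j$.

We may therefore apply Proposition~\ref{descent} for each $j<n$. Combining the results, we see that for every
bounded below complex $X$ of $U$-modules, multiplication is an isomorphism
\[
 k[w_1,\dots,w_{n-1}]\otimes H^*(U,X)_\varphi\;\cong\;H^*(K_n,X)_\varphi .
\]
Let $\mathfrak w$ be the ideal $(w_1,\dots,w_{n-1})$ of $B$. Then restriction induces a natural isomorphism of $R_\varphi$-modules
\begin{equation}\label{eq:quot}
 H^*(U,X)_\varphi\;\cong\;H^*(K_n,X)_\varphi\big/\mathfrak w\,H^*(K_n,X)_\varphi .
\end{equation}
In particular, $R_\varphi\cong B/\mathfrak w$.

Now let $X$ be as in the theorem. The coordinate ring of $K_n$ is zero in degrees strictly between $0$ and $2^n-1$, so
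$K_n$ acts trivially on each term of $X$. The K\"unneth formula gives a natural isomorphism
$H^*(K_n,X)_\varphi\cong B\otimes\cH(X)$. Substituting this in \eqref{eq:quot}, we obtain
\[
 H^*(A,X)_\varphi\cong(B/\mathfrak w)\otimes\cH(X)\cong R_\varphi\otimes\cH(X),
\]
as required. \qed

\section{Maps for which the GH fails}\label{sec:fails}

In this section $p$ is any prime. We use two standard facts about the Adams spectral sequence. First, the spectral sequence of a finite
spectrum is a module over that of the sphere, and the differential
\[
 d_2\colon E_2^{s,u}\lrar E_2^{s+2,u+1}
\]
obeys the Leibniz rule \cite[\S2.3]{Ravenel}. Second, there is a class $x\in R^{1,m}$ with $d_2x\neq0$. For $p=2$ we may take $x=h_4$, with
$d_2h_4=h_0h_3^2$ by Adams \cite{Adams}. For odd $p$ we may take $x=h_1$, with $d_2h_1=a_0b_0$ up to a unit by
Liulevicius \cite{Liulevicius}. (These are the usual names for classes in $R$; see \cite[Thm.~1.2.14]{Ravenel}.)

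Put $z=d_2x\in R^{3,m+1}$, and let
\[
 0\lrar k\stackrel{i}{\lrar}M\stackrel{q}{\lrar}\Sigma^mk\lrar0
\]
be the extension classified by $x$. Define $g$ to be the composite
\[
 \Sigma M\stackrel{q}{\lrar}\Sigma^{m+1}k\stackrel{z}{\lrar}k[3]\stackrel{i}{\lrar}M[3].
\]

\begin{thm}\label{ghost}
The map $g$ is non-zero. If $W$ is the mod $p$ homology of a finite spectrum, then $g\otimes W$ is a ghost.
\end{thm}

\begin{proof}
Let $v\in H^*(A,M\otimes W)$ and put $y=q_*v\in H^*(A,W)$. Then $xy=0$ by the long exact sequence. Since $H^*(A,W)$ is the $E_2$-term
for a spectrum, we may apply $d_2$ to this relation. We get
\[
 0=d_2(xy)=zy\pm x\,d_2y .
\]
Thus $zy$ is a multiple of $x$, so it lies in the kernel of $i_*$. This means that $(g\otimes W)_*v=0$.

To see that $g\neq0$, recall that $R^{2,u}=0$ for $u\leq1$, because $A$ is connected. Suppose that $izq=0$. Then $zq$ factors
through the connecting map $\Sigma^mk[2]\to k[3]$. The group $\Hom(\Sigma M,\Sigma^mk[2])$ is zero, since it lies in
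an exact sequence between $R^{2,1}$ and $R^{2,1-m}$. Hence $zq=0$. It follows that $z$ factors through the connecting map
$\Sigma^{m+1}k\to\Sigma k[1]$. But $\Hom(\Sigma k[1],k[3])=R^{2,1}=0$, so $z=0$, which is a contradiction.
\end{proof}

Taking $W=k$ shows that $g$ is a non-zero ghost. More generally, maps out of the homology of a finite spectrum $Y$ correspond to
cohomology classes with coefficients twisted by the homology of the Spanier--Whitehead dual of $Y$. So $g$ vanishes on all such maps.
This proves Theorem~\ref{main}(1) and completes the proof of the main theorem.

\end{document}
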